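# Quantum information engines: Exact limits on cost, work and efficiency at finite measurement time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The performance of a quantum information engine depends on how long its measurement takes and on how much that measurement costs. For the von Neumann engine cycle this dependence has been worked out for particular meters. Here we optimize over all finite-dimensional thermal meters and all nondemolition couplings of strength at most $g$ to a two-level system. The measurement time $t_m$ then enters only through $\theta=\min(gt_m/\hbar,\pi/2)$. We find in closed form the least work needed to read an unbiased bit with a given error in a given time. For engines that store one bit per cycle we obtain the exact maximal net work at every time, level spacing and pair of temperatures. A two-level pointer attains both limits. For arbitrary readouts we show that the best information gain per unit work vanishes logarithmically at short times. An engine therefore delivers no work below a minimal measurement time, which we locate within a constant factor. For an unbiased bit and $\theta\ge\pi/3$ the maximal efficiency is exactly $1-T_{\rm M}/(T_{\rm S}\sin^2\theta)$, where $T_{\rm S}$ and $T_{\rm M}$ are the temperatures of system and meter.

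## I. Introduction

An information engine (IE) converts heat into work by measurement and feedback. Information $I$ about a system at temperature $T_{\rm S}$ is worth at most $T_{\rm S}I$ of work. Acquiring and erasing it with a memory at temperature $T_{\rm M}$ costs at least $T_{\rm M}I$ [1]. (We set $k_B=1$ and use natural logarithms.) Neither statement refers to time.

Kirchberg and Nitzan [2] introduced time by following the unitary evolution of a system and a thermal meter up to a classical readout. For a two-level system (TLS) and a free-particle meter, they showed that ergotropy and rethermalization work add up to $T_{\rm S}I$. They computed cost, efficiency and a power bound as functions of the measurement time, and asked how much information can be gained in a given time at all. Later studies used an oscillator meter and obtained its Pareto fronts, numerically and, for a cold meter, analytically [3,4]. Results for a particular meter leave open whether another one would do better.

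Meter-independent results of several kinds exist. Some bound the energy cost of a quantum measurement without reference to its duration [5–7]. Others bound the duration without reference to the cost [8–10]. Power–efficiency relations have also been derived for monitored open systems with feedback [11]. The closest precedent is the work of Nagase and Sagawa [12], who found the attainable finite-time cost of information for a classical Markovian memory. Their bound involves the rates of bath-induced jumps, which are absent during a unitary measurement.

In this paper we determine attainable joint limits on time, cost and information for the quantum cycle of Ref. [2]. To our knowledge these are the first such limits. They have a simple origin: a fast measurement must leave coherence between the pointer states, and the readout dissipates it.

Section II specifies the engine and Section III introduces a family of two-level meters. Section IV states the limits obeyed by all meters and shows where this family reaches them. Section V concludes. The proofs are in the Appendix.

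## II. A general IE model

We use the cycle of Ref. [2] with an arbitrary meter.

(i) *Initialization:* The TLS has level spacing $\Delta E$ and thermal populations $p_0=a$ and $p_1=b\le 1/2$, with $b/a=e^{-\Delta E/T_{\rm S}}$. We call it unbiased when $a=b$, which covers a degenerate TLS and the limit $T_{\rm S}\to\infty$. The meter has any finite dimension and any Hamiltonian $H_{\rm M}$. It starts in its Gibbs state $\tau=\sum_n\lambda_n|n\rangle\langle n|$ at temperature $0<T_{\rm M}<T_{\rm S}$.

(ii) *Unitary evolution:* For $0<t<t_m$ the coupling is $V(t)=\sum_i|i\rangle\langle i|\otimes V_i(t)$. If the TLS is in state $i$, the meter evolves under $H_{\rm M}+V_i(t)$ into $\rho_i=U_i\tau U_i^\dagger$. We restrict only the part of the coupling that distinguishes the two states:

$$\min_{E\in\mathbb R}\|V_1(t)-V_0(t)-E\|\le g. \tag{1}$$

Some restriction is necessary, since otherwise any $U_0,U_1$ could be generated arbitrarily fast. We write

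$$\theta=\min(gt_m/\hbar,\ \pi/2),\qquad s=\sin\theta,\qquad c=\cos\theta. \tag{2}$$

(iii) *Projective measurement and information gain:* The meter is read in an eigenbasis $|m\rangle$ of $H_{\rm M}$. The outcome probabilities are $Q_i(m)=\langle m|\rho_i|m\rangle$ and $Q=aQ_0+bQ_1$. The classical apparatus stores a *record*, which may be $m$ or any function of it. We denote the mutual information of $i$ with the record by $I$, and with $m$ by $I_{\rm M}\ge I$. As in Ref. [2], erasing the record is not charged.

(iv) *Work extraction:* A conditional $\pi$-pulse extracts the ergotropy $W_{\rm erg}$. Adding reversible rethermalization gives $W_{\rm tot}=T_{\rm S}I\ge W_{\rm erg}$ [2]. This holds for any meter, because a record that leaves populations $\pi$ raises the free energy by $T_{\rm S}D(\pi\|p)$. Here $D$ is the relative entropy.

(v) *Restoration:* The meter returns to $\tau$ without use of the record.

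The energy supplied in step (ii) is $W_{\rm meas}={\rm tr}[H_{\rm M}(a\rho_0+b\rho_1-\tau)]$. Inserting $H_{\rm M}=-T_{\rm M}\ln\tau+{\rm const}$ gives a decomposition of a standard type [13,14]:

$$W_{\rm meas}=W+T_{\rm M}D(Q\|\lambda),\qquad W\equiv T_{\rm M}[S(Q)-S(\tau)], \tag{3}$$

$$W=T_{\rm M}(I_{\rm M}+C),\qquad C\equiv\sum_ip_i[S(Q_i)-S(\rho_i)]\ge0. \tag{4}$$

Here $S$ is the entropy and $C$ is the mean relative entropy of coherence destroyed by the readout.

The last term in $W_{\rm meas}$ is free energy left in the meter, which a reversible restoration recovers. Thus $W\le W_{\rm meas}$ is the net cost. We prove all bounds for $W$, so they also hold for $W_{\rm meas}$. Appendix F shows that the optimal values below are the same for both definitions. Optima are understood as suprema or infima.

## III. Two-level system monitored by a two-level meter

Take $H_{\rm M}=-\hbar\omega\sigma_z/2$, with thermal polarization $r=\tanh(\hbar\omega/2T_{\rm M})$, and

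$$V_{0,1}=-H_{\rm M}+\frac{\hbar(\alpha\mp\theta)}{2t_m}\sigma_y. \tag{5}$$

This coupling obeys Eq. (1). It rotates the Bloch vector by $\alpha\mp\theta$, so the final values of $\langle\sigma_z\rangle$ are

$$z_0=r\cos(\alpha-\theta),\qquad z_1=r\cos(\alpha+\theta),\qquad \bar z=az_0+bz_1. \tag{6}$$

Define, for $|x|\le1$,

$$J(x)=\tfrac{1+x}{2}\ln(1+x)+\tfrac{1-x}{2}\ln(1-x)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}. \tag{7}$$

A two-level state of polarization $x$ has entropy $\ln2-J(x)$. The information and the cost are therefore

$$I_2(r,\alpha)=aJ(z_0)+bJ(z_1)-J(\bar z),\qquad W_2(r,\alpha)=T_{\rm M}[J(r)-J(\bar z)]. \tag{8}$$

Three members of this family will be needed.

(i) *Symmetric meter:* For $a=b$ and $\alpha=\pi/2$, the error probability is $(1-rs)/2$ and the cost is $T_{\rm M}J(r)$.

(ii) *Weakly polarized meter:* Let $r\to0$ with $a\sin(\alpha-\theta)=b\sin(\alpha+\theta)$, and put $\delta=|z_0-z_1|/2$. To leading order, $I_2=2ab\delta^2$ and $W_2=2abT_{\rm M}\delta^2/s^2$.

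(iii) *Click meter:* Let $r\to1$ with $\alpha=\theta$. The meter is excited with probability $bs^2$, and only if the TLS is in state 1. Hence $I_2\ge bs^2\ln(1/b)$ and $W_2\le T_{\rm M}bs^2\ln[e/(bs^2)]$.

## IV. Operation and performance

### A. Information gain and energetic cost

Let $\delta$ be the total variation distance between the distributions of the record for $i=0$ and $i=1$. For an unbiased TLS, the best guess of $i$ has error probability $\varepsilon=(1-\delta)/2$.

**Result 1** (Appendix C). *Every meter and every record satisfy $\delta\le s$ and*

$$W\ge T_{\rm M}\left(I+2ab\,\delta^2\cot^2\theta\right), \tag{9}$$

*and the coefficient $2ab\cot^2\theta$ is optimal. For an unbiased TLS, the least cost of a readout with error $(1-s)/2\le\varepsilon\le1/2$ is*

$$\boxed{W_{\min}(\varepsilon,t_m)=T_{\rm M}\,J\!\left(\frac{1-2\varepsilon}{\sin\theta}\right).} \tag{10}$$

We note three consequences.

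(i) Equation (9) is a finite-time correction to the Sagawa–Ueda bound $W\ge T_{\rm M}I$. It does not depend on the size of the meter, and it is positive for every informative measurement with $t_m<\pi\hbar/2g$.

(ii) By Eq. (10), a fast measurement of contrast $1-2\varepsilon$ costs as much as a reversible one of contrast $(1-2\varepsilon)/\sin\theta$.

(iii) At the shortest time compatible with a given error $\varepsilon<1/2$, the cost is the full $T_{\rm M}\ln2$, however little is learned. For $\varepsilon=1/4$ this time corresponds to $\theta=\pi/6$, and the cost is more than five times the reversible value $T_{\rm M}J(1/2)\approx0.13\,T_{\rm M}$.

### B. Work extraction

**Result 2** (Appendix D). *Among all engines with a one-bit record, and for all $\Delta E$, $T_{\rm S}>T_{\rm M}$ and $t_m$,*

$$\boxed{\sup\,(W_{\rm tot}-W)=\max_{0\le r\le1,\ \alpha}\left[T_{\rm S}I_2(r,\alpha)-W_2(r,\alpha)\right].} \tag{11}$$

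*For extraction by a $\pi$-pulse alone, with any record,*

$$W_{\rm erg}-W\le2b\,T_{\rm M}\ln\cosh\frac{\Delta E\sin\theta}{2T_{\rm M}}. \tag{12}$$

*For $T_{\rm S}\to\infty$, Eq. (12) gives the exact optimum.*

Equation (11) replaces an optimization over dimensions, spectra and time-dependent operators by the maximum of an elementary function of two variables. Neither additional pointer levels nor pulse shaping improve on Eq. (5). For $\theta=\pi/2$ the value is $(T_{\rm S}-T_{\rm M})S(p)$, the reversible limit.

### C. Efficiency and power output

The heat drawn from the system bath equals $W_{\rm tot}$. The efficiency $\eta=1-W/W_{\rm tot}$ therefore has the optimal value

$$\eta_{\max}=1-\frac{T_{\rm M}}{\kappa(\theta)\,T_{\rm S}},\qquad \kappa(\theta)\equiv\sup\frac{T_{\rm M}I}{W}, \tag{13}$$

where the supremum runs over all meters, couplings and records. The efficiency defined in Ref. [2] equals $\eta/(2-\eta)$, so it has the same optimizers.

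**Result 3** (Appendix E). *For all $b$ and $\theta$,*

$$\max\left\{s^2,\ \frac{\ln(1/b)}{\ln[e/(bs^2)]}\right\}\le\kappa(\theta)\le\frac{\ln(1/b)}{\ln[1+a/(bs^2)]}. \tag{14}$$

*For an unbiased TLS and $\theta\ge\pi/3$ one has $\kappa=s^2$, that is,*

$$\boxed{\eta_{\max}=1-\frac{T_{\rm M}}{T_{\rm S}\sin^2\theta}.} \tag{15}$$

These results lead to the following observations.

(i) The Carnot efficiency can be approached if and only if $t_m\ge\pi\hbar/2g$.

(ii) The two sides of Eq. (14) agree asymptotically as $\theta\to0$, giving $\kappa\sim\ln(1/b)/\ln(1/\theta^2)$.

(iii) Positive net work is possible exactly when $\kappa>T_{\rm M}/T_{\rm S}$. With $R=T_{\rm S}/T_{\rm M}$, Eq. (14) places the threshold in the range

$$a\,b^{R-1}\le\sin^2\theta_{\min}\le\min\{e\,b^{R-1},\,1/R\}. \tag{16}$$

This fixes $\sin\theta_{\min}$ within a factor $\sqrt{2e}$ at all temperatures. For an unbiased TLS with $T_{\rm M}\ge3T_{\rm S}/4$, Eq. (15) and the monotonicity of $\kappa$ give exactly

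$$t_{\min}=\frac{\hbar}{g}\arcsin\sqrt{T_{\rm M}/T_{\rm S}}. \tag{17}$$

(iv) A cycle lasts at least $t_m$. By Eq. (12), the power of the $\pi$-pulse engine obeys

$$\Pi\le\frac{2bT_{\rm M}}{t_m}\ln\cosh\frac{\Delta E\sin\theta}{2T_{\rm M}}\le\frac{b\,\Delta E\,g}{\hbar}. \tag{18}$$

This is a meter-independent form of the power bound of Ref. [2].

(v) The free-particle meter of Ref. [2] has its best total efficiency as $t_m\to0$. It escapes Eq. (16) because its coupling operator is unbounded. Even so, it is not optimal. Its outcomes are Gaussians of variance $T_{\rm M}$ separated by a shift $\Delta p$, at a cost $W_{\rm meas}=b\Delta p^2/2$. The Gaussian channel bound $I\le ab\Delta p^2/2T_{\rm M}$ then gives $T_{\rm M}I/W_{\rm meas}\le a$. By Eq. (14), a bounded coupling does better once $\sin^2\theta>a$.

## V. Conclusions

We have obtained limits on the von Neumann information engine that no choice of finite-dimensional meter can overcome. For one-bit records the maximal net work is known exactly. For an unbiased TLS and arbitrary records, so are the cost of a given accuracy and, when $\theta\ge\pi/3$, the maximal efficiency. In each case the loss relative to reversible operation is the coherence that a fast interaction leaves in the pointer.

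Attaining these limits uses state-independent control of the meter, whose energy is counted but whose strength is unrestricted. The duration of the other strokes is not optimized. Restricting either can only lower the performance.

Three questions remain open. We have not determined whether longer records can exceed Eq. (11). Outside the range of Eq. (15), $\kappa$ is known only within the bounds (14). Finally, unbounded couplings require a different measure of strength than Eq. (1).

## Appendix

Appendix A turns Eq. (1) into a bound on overlaps, and Appendix B reduces a one-bit readout to two-level meters. Appendices C–E prove Results 1–3. Appendix F shows that the optimal values do not rely on recovering free energy from the meter.

### A. Dynamics of system and meter

The unitary $U_0^\dagger(t)U_1(t)$ is generated by $U_0^\dagger(V_1-V_0)U_0$. By Eq. (1), this generator has standard deviation at most $g$ in every state. The Mandelstam–Tamm bound [15] states that $\arccos|\langle\psi(0)|\psi(t)\rangle|$ is at most the time integral of that standard deviation divided by $\hbar$. Hence

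$$|\langle\psi|U_1^\dagger U_0|\psi\rangle|\ge c\quad\text{for every unit vector }\psi. \tag{A1}$$

### B. Reduction to two-level meters

Consider any bit computed from $m$. Let $P$ project onto the outcomes for which the bit is 0, and put $z_i={\rm tr}[(2P-1)\rho_i]$.

**Lemma.** *There are probabilities $w_j$ and parameters $r_j\in[0,1]$, $\alpha_j\in\mathbb R$ and $\varphi_j\in[0,\theta]$ such that, with $z_{0j}=r_j\cos(\alpha_j-\varphi_j)$ and $z_{1j}=r_j\cos(\alpha_j+\varphi_j)$,*

$$z_i=\sum_jw_jz_{ij},\qquad C\ge\sum_jw_jC_j,\qquad C_j\equiv J(r_j)-aJ(z_{0j})-bJ(z_{1j}). \tag{B1}$$

*Proof.* Let $P_i=U_i^\dagger PU_i$ and $\mathcal P_i(X)=P_iXP_i+(1-P_i)X(1-P_i)$. Complete dephasing in the basis $|m\rangle$ produces at least as much entropy as dephasing with respect to $P$. Therefore

$$S(Q_i)-S(\rho_i)\ge S(\mathcal P_i\tau)-S(\tau)=D(\tau\|\mathcal P_i\tau). \tag{B2}$$

We now use Jordan's lemma [16], in the way it is used for entropy bounds in device-independent cryptography [17]. It splits the meter space into orthogonal blocks of dimension one or two that are invariant under $P_0$ and $P_1$. On each two-dimensional block both projectors have rank one.

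Let $w_j\tau_j$ be the compression of $\tau$ to block $j$, with ${\rm tr}\,\tau_j=1$. Dephasing between the blocks leaves $z_i$ unchanged and commutes with $\mathcal P_i$. Monotonicity of the relative entropy gives

$$D(\tau\|\mathcal P_i\tau)\ge\sum_jw_jD(\tau_j\|\mathcal P_i\tau_j). \tag{B3}$$

In a two-dimensional block, let $2\varphi_j\in[0,\pi]$ be the angle between the Bloch axes of $P_0$ and $P_1$. If the unit vector $\psi$ spans the range of $P_0$ in this block, then $\cos\varphi_j=\|P_1\psi\|$. The unit vector $U_1^\dagger U_0\psi$ lies in the range of $P_1$, so Eq. (A1) gives $\|P_1\psi\|\ge c$. Thus $\varphi_j\le\theta$.

Project the Bloch vector of $\tau_j$ onto a plane containing both axes. Let $r_j,\alpha_j$ be the polar coordinates of the projection, measured from the bisector. The components along the two axes are then $z_{0j}$ and $z_{1j}$. The full Bloch length is at least $r_j$, so $D(\tau_j\|\mathcal P_i\tau_j)\ge J(r_j)-J(z_{ij})$.

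In a one-dimensional block, $z_{ij}=\pm1$ and the relative entropies vanish. Equal signs correspond to $r_j=1$, $\varphi_j=0$. Opposite signs mean that the block vector $\psi$ is orthogonal to $U_1^\dagger U_0\psi$, which forces $\theta=\pi/2$. They correspond to $r_j=1$, $\varphi_j=\pi/2$. In both cases $C_j=0$. ∎

### C. Energy cost of a given accuracy

Apply the lemma to the bit that is 0 when the record is more probable for $i=0$ than for $i=1$. Then

$$\delta=\frac{z_0-z_1}{2}=\sum_jw_j\delta_j,\qquad \delta_j=r_j\sin\alpha_j\sin\varphi_j. \tag{C1}$$

In particular, $|\delta_j|\le s$ and $\delta\le s$.

*Arbitrary populations.* The series (7) gives $J(r)-J(z)\ge(r^2-z^2)/2$ for $|z|\le r$. Also, $ax^2+by^2\ge ab(x+y)^2$ for all real $x,y$. Hence

$$C_j\ge\frac{r_j^2}{2}\left[a\sin^2(\alpha_j-\varphi_j)+b\sin^2(\alpha_j+\varphi_j)\right]\ge2ab\,r_j^2\sin^2\alpha_j\cos^2\varphi_j\ge2ab\,\delta_j^2\cot^2\theta. \tag{C2}$$

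Averaging over $j$, using Jensen's inequality and inserting the result in Eq. (4) proves Eq. (9). The weakly polarized meter saturates it to order $\delta^2$.

*Unbiased TLS.* At fixed $\varphi_j$, the quantity $C_j$ equals $\frac12\sum_iD(\tau'\|\mathcal P_i\tau')$, where $\tau'$ has the planar Bloch vector $(r_j\cos\alpha_j,r_j\sin\alpha_j)$. By joint convexity of $D$, it is a convex function of this vector. It is also invariant under $\alpha_j\to\pi-\alpha_j$, which maps $(z_{0j},z_{1j})$ to $(-z_{1j},-z_{0j})$. It is therefore at least its value at the midpoint $(0,r_j\sin\alpha_j)$:

$$C_j\ge J(r_j\sin\alpha_j)-J(\delta_j)\ge J(\delta_j/s)-J(\delta_j). \tag{C3}$$

By Eq. (7), $J(x/s)-J(x)$ is an even power series with nonnegative coefficients, so it is convex on $[-s,s]$. Jensen's inequality gives $C\ge J(\delta/s)-J(\delta)$. Fano's inequality gives $I_{\rm M}\ge J(\delta)$. Adding the two, we obtain

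$$W\ge T_{\rm M}J(\delta/s). \tag{C4}$$

The symmetric meter with $r=\delta/s$ gives equality, which proves Eq. (10).

### D. Bound on work extraction

Apply the lemma to the one-bit record, and let $I_j$ be the mutual information of the binary channel $(z_{0j},z_{1j})$. Mutual information is convex in the channel, so $I\le\sum_jw_jI_j$. Since $T_{\rm S}>T_{\rm M}$, Eq. (4) gives

$$T_{\rm S}I-W\le(T_{\rm S}-T_{\rm M})I-T_{\rm M}C\le\sum_jw_jF_{r_j}(z_{0j},z_{1j}), \tag{D1}$$

where

$$F_r(z_0,z_1)=T_{\rm S}[aJ(z_0)+bJ(z_1)-J(\bar z)]+T_{\rm M}J(\bar z)-T_{\rm M}J(r). \tag{D2}$$

It remains to show that blocks with $\varphi<\theta$ offer no advantage. At fixed $r$ the function $F_r$ is convex, because the bracket is a mutual information and $J$ is convex. In the coordinates $\frac12(z_0+z_1,\,z_0-z_1)$, a block lies at $r(\cos\alpha\cos\varphi,\ \sin\alpha\sin\varphi)$. For all real $A,B$,

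$$A\cos\alpha\cos\varphi+B\sin\alpha\sin\varphi\le\sqrt{A^2\cos^2\varphi+B^2\sin^2\varphi}\le\max\left\{|A|,\sqrt{A^2c^2+B^2s^2}\right\}. \tag{D3}$$

The block therefore lies in the convex hull of the ellipse $\varphi=\theta$ and the two points $z_0=z_1=\pm r$. At these two points $F_r=0$. On the ellipse $F_r=T_{\rm S}I_2-W_2$.

The right side of Eq. (11) is nonnegative, as $r=0$ shows. It thus bounds every term $F_{r_j}$ in Eq. (D1). The meters of Section III attain it, which proves Eq. (11).

For Eq. (12), let $q_i$ be the probability that the pulse is applied in state $i$, and let $\hat Q=\sum_mQ(m)|m\rangle\langle m|$. Then $W=T_{\rm M}\sum_ip_iD(\rho_i\|\hat Q)$, so

$$W_{\rm erg}-W=-a\left[\Delta E\,q_0+T_{\rm M}D(\rho_0\|\hat Q)\right]+b\left[\Delta E\,q_1-T_{\rm M}D(\rho_1\|\hat Q)\right]. \tag{D4}$$

The first bracket is nonnegative, so replacing its prefactor $a$ by $b$ gives an upper bound. Moreover,

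$$\tfrac12\sum_iD(\rho_i\|\hat Q)\ge S\!\left(\tfrac{Q_0+Q_1}{2}\right)-S(\tau)\ge J(x),\qquad x=\frac{q_1-q_0}{s}. \tag{D5}$$

The last step is Eq. (C4), applied to the same meter with an unbiased input. Consequently

$$W_{\rm erg}-W\le2b\max_{|x|\le1}\left[\tfrac12\Delta E\,s\,x-T_{\rm M}J(x)\right]=2bT_{\rm M}\ln\cosh\frac{\Delta E\,s}{2T_{\rm M}}. \tag{D6}$$

As $b\to1/2$, the symmetric meter with $r=\tanh(\Delta E\,s/2T_{\rm M})$ gives equality.

### E. Information per unit cost

The lower bounds in Eq. (14) come from the weakly polarized meter and the click meter. For the upper bounds it suffices to treat $I_{\rm M}$.

*Decomposition by outcomes.* Fix $m$ and define

$$G_i(n)=|\langle m|U_i|n\rangle|^2,\qquad \nu_m=aG_0+bG_1,\qquad \mu_m(n)=\frac{\lambda_n\nu_m(n)}{Q(m)},\qquad u_i=\frac{p_iG_i}{\nu_m}, \tag{E1}$$

on the support of $\nu_m$. By unitarity, $G_i$, $\nu_m$ and $\mu_m$ are probability distributions over $n$, and $\sum_m\nu_m(n)=1$. The populations of the TLS given $m$ are $\pi_m(i)=\langle u_i\rangle_{\mu_m}$. It follows that

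$$W=T_{\rm M}\sum_mQ(m)D(\mu_m\|\nu_m),\qquad I_{\rm M}=\sum_mQ(m)D(\pi_m\|p). \tag{E2}$$

We compare these sums term by term and drop the index $m$. Equation (A1) with $\psi=U_0^\dagger|m\rangle$ gives $\sum_n\sqrt{G_0G_1}\ge c$. Thus

$$u_0+u_1=1,\qquad\langle u_i\rangle_\nu=p_i,\qquad\langle\sqrt{u_0u_1}\rangle_\nu\ge c\sqrt{ab}, \tag{E3}$$

and ${\rm Var}_\nu(u_i)=ab-\langle u_0u_1\rangle_\nu\le abs^2$.

*Arbitrary populations.* Choose $i$ with $\pi(i)\le p_i$, and put

$$X=1-u_i/p_i,\qquad v=(1-p_i)/p_i,\qquad v'=s^2v,\qquad y=\langle X\rangle_\mu\in[0,1].$$

Bennett's lemma [18] states that a variable with $X\le1$, $\langle X\rangle=0$ and $\langle X^2\rangle\le v'$ satisfies

$$\langle e^{LX}\rangle\le\frac{v'e^L+e^{-Lv'}}{1+v'}\qquad(L\ge0). \tag{E4}$$

These hypotheses hold under $\nu$. Insert Eq. (E4) into the variational inequality $D(\mu\|\nu)\ge Ly-\ln\langle e^{LX}\rangle_\nu$ and optimize over $L$. The result is $D(\mu\|\nu)\ge\Psi_{v'}(y)$, where

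$$\Psi_v(y)=\frac{v+y}{1+v}\ln\left(1+\frac yv\right)+\frac{1-y}{1+v}\ln(1-y). \tag{E5}$$

Direct substitution gives $D(\pi\|p)=\Psi_v(y)$.

Both functions vanish at $y=0$ together with their first derivatives, and $\Psi_v''=1/[(v+y)(1-y)]$. The ratio $\Psi_v''/\Psi_{v'}''=(v'+y)/(v+y)$ is nondecreasing. Two applications of the monotone form of l'Hôpital's rule show that $\Psi_v/\Psi_{v'}$ is nondecreasing too. Evaluating it at $y=1$ gives

$$D(\pi\|p)\le\frac{\ln(1+x)}{\ln(1+x/s^2)}\,D(\mu\|\nu),\qquad x=\frac1v\in\left\{\frac ab,\frac ba\right\}. \tag{E6}$$

The prefactor is nondecreasing in $x$ by the same rule, since the ratio of derivatives is $(s^2+x)/(1+x)$. Taking $x=a/b$ and summing over outcomes proves Eq. (14).

*Unbiased TLS with $c^2\le1/4$.* Now $D(\pi\|p)=J(x)$ with $x=\langle u_0-u_1\rangle_\mu$, and we must show $s^2D(\mu\|\nu)\ge J(x)$. We may assume $x\neq0$. Also $|x|<1$, because $\mu$ and $\nu$ have the same support.

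The unit vectors $(u_0-u_1,\,2\sqrt{u_0u_1})$ have mean $(0,c')$ under $\nu$, with $c'\ge c$. Shrinking their second component gives vectors $\mathbf e(n)$ in the unit disk with

$$\langle\mathbf e\rangle_\nu=(0,c),\qquad\langle\mathbf e\rangle_\mu=(x,c+y)$$

for some real $y$. Put $N=x^2+y^2$ and $\nu_\xi=\nu+\xi(\mu-\nu)$. Under $\nu_\xi$, the total variance of $\mathbf e$ is at most

$$A_\xi=1-|\langle\mathbf e\rangle_{\nu_\xi}|^2=s^2-2cy\xi-N\xi^2.$$

The Cauchy–Schwarz inequality gives $N\le A_\xi\sum_n(\mu-\nu)^2/\nu_\xi$, and in particular $A_\xi>0$. Taylor's formula for $D(\nu_\xi\|\nu)$ then yields

$$D(\mu\|\nu)=\int_0^1(1-\xi)\sum_n\frac{(\mu-\nu)^2}{\nu_\xi}\,d\xi\ge N\int_0^1\frac{1-\xi}{A_\xi}\,d\xi. \tag{E7}$$

Define

$$K_k=\int_0^1\frac{(1-\xi)\,\xi^k}{(1-x^2\xi^2)^2}\,d\xi,\qquad K=K_0-x^2K_2=\int_0^1\frac{1-\xi}{1-x^2\xi^2}\,d\xi=\frac{J(x)}{x^2}.$$

A second use of Cauchy–Schwarz bounds the last integral in Eq. (E7) from below by $K^2/(s^2K_0-2cyK_1-NK_2)$. It therefore suffices to show that

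$$s^2NK-x^2(s^2K_0-2cyK_1-NK_2)=\int_0^1\frac{(1-\xi)(y+cx^2\xi)^2}{(1-x^2\xi^2)^2}\,d\xi-c^2y^2K \tag{E8}$$

is nonnegative. This is clear for $y=0$. Otherwise, we use $(1-x^2\xi^2)^{-2}\ge1+2x^2\xi^2$ and, from Eq. (7), $K\le\frac12+(\ln2-\frac12)x^2$. Since $c^2\le1/4$, it is enough that for every real $\gamma$

$$\int_0^1(1-\xi)(1+2x^2\xi^2)(1+\gamma\xi)^2\,d\xi\ge\tfrac14\left[\tfrac12+\left(\ln2-\tfrac12\right)x^2\right]. \tag{E9}$$

At fixed $\gamma$ both sides are affine in $x^2$, so only the endpoints need checking. At $x^2=0$ and $x^2=1$, respectively,

$$\frac12+\frac\gamma3+\frac{\gamma^2}{12}\ge\frac16>\frac18,\qquad\frac23+\frac{8\gamma}{15}+\frac{3\gamma^2}{20}\ge\frac{26}{135}>\frac{\ln2}{4}.$$

Hence $\kappa\le s^2$. Together with the lower bound in Eq. (14), this proves Eq. (15).

### F. Attaining the limits without recovering free energy

Fix $r<1$ and $\alpha$. We adapt the stepwise swap construction of Refs. [13,19]. Take a meter of $M+1$ independent qubits, with splittings chosen so that their thermal polarizations are

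$$r_k=\bar z+\frac kM(r-\bar z),\qquad k=0,\dots,M.$$

Let $R_i(t)$ rotate qubit $M$ about the $y$ axis by the angle $(\alpha\mp\theta)t/t_m$. Let $\Sigma(t)$ be a smooth unitary path, independent of $i$, from the identity to the cyclic shift that moves qubit $M$ to position 0 and qubit $k-1$ to position $k$. Choose $V_i(t)$ so that $U_i(t)=\Sigma(t)R_i(t)$. Then

$$V_1-V_0=\frac{\hbar\theta}{t_m}\,\Sigma\,\sigma_y^{(M)}\,\Sigma^\dagger,$$

so Eq. (1) holds.

The record is the final value of qubit 0. It carries information $I_2(r,\alpha)$, and $W=W_2(r,\alpha)$. After the readout, and on average over $i$, the qubits are independent. Qubit 0 has its thermal polarization $\bar z$, and qubit $k\ge1$ has polarization $r_{k-1}$ instead of $r_k$. Bounding each relative entropy by the $\chi^2$ divergence and using $|r_k|\le r$, we find

$$0\le W_{\rm meas}-W\le T_{\rm M}\sum_{k=1}^M\frac{(r_k-r_{k-1})^2}{1-r_k^2}\le\frac{4T_{\rm M}}{M(1-r^2)}. \tag{F1}$$

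Letting $M\to\infty$, and then $r\to1$ or $r\to0$ where needed, reproduces every optimal value in Section IV with $W_{\rm meas}$ in place of $W$.
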